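\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\title{The fastest cyclic birth-and-death chains\\ are interval exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holmes, Holroyd and Ram\'irez asked which circular arrangement of given transition probabilities makes a birth-and-death chain slowest, and which makes it fastest. The slowest is now known to be the greedy one. We describe the fastest. For almost every finite set of probabilities, and drift bounded away from zero, every fastest arrangement of any length is an orbit of an exchange of boundedly many intervals. It can therefore be found in polynomial time. ``Almost every'' cannot be removed from the structure theorem, and the problem is NP-hard when the probabilities are part of the input.
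\end{abstract}

\section{The problem}

Let $k\ge2$ and $0<a_1<\dots<a_k$. An \emph{arrangement} is a word $z=(z_1,\dots,z_m)$ in these numbers, extended periodically to $\Z$. Write $n_j$ for the multiplicity of $a_j$, and put
\[
\gamma=z_1\cdots z_m,\qquad P_r(z)=\sum_{i=1}^m z_{i+1}\cdots z_{i+r}\quad(r\ge1).
\]
Consider the chain on $\Z$ which steps from $i$ to $i+1$ with probability $1/(1+z_i)$, and to $i-1$ otherwise. We always assume $\gamma<1$. Since $P_{r+m}=\gamma P_r$, the formula of \cite{HHR} for the speed of the chain reads
\begin{equation}\label{eq:speed}
v(z)=\Bigl(1+\frac2m\,C(z)\Bigr)^{-1},\qquad C(z)=\sum_{r\ge1}P_r(z).
\end{equation}
We call $z$ \emph{fastest} if it maximises $v$ among all arrangements with the same multiplicities.

An \emph{exchange of $N$ intervals} is a permutation $\pi$ of $\{1,\dots,m\}$ together with a partition into at most $N$ intervals, on each of which $\pi$ is a translation. Suppose that $\pi$ is a single cycle, and that $\ell:\{1,\dots,m\}\to\{a_1,\dots,a_k\}$ is constant on each interval. Then we call
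\[
\bigl(\ell(x),\ell(\pi x),\dots,\ell(\pi^{m-1}x)\bigr)
\]
an \emph{$N$-exchange word}, or the word of $\pi$.

Multiplying all the $a_j$ by a number $t$ amounts to applying a constant external force. Our result holds for any given values and nearly every force.

\begin{theorem}\label{thm:main}
Let $0<b_1<\dots<b_k$. There is a set $E\subset(0,\infty)$ of Hausdorff dimension zero with the following property. Let $t\notin E$, $a_j=tb_j$ and $\beta>0$. Then there is $N$ such that, for every $m$, every fastest arrangement of length $m$ with $\gamma\le e^{-\beta m}$ is an $N$-exchange word. The same conclusion holds for Lebesgue almost every $(a_1,\dots,a_k)$.
\end{theorem}

When $a_k<1$ the condition on $\gamma$ is automatic, with $\beta=-\log a_k$. There are at most $N!\,k^Nm^{N+1}$ $N$-exchange words of length $m$. So for fixed values and $\beta$ as in the theorem, \emph{all} fastest arrangements can be listed with $m^{O(1)}$ arithmetic operations and comparisons. Each has at most $(N-1)r+1$ distinct factors of length $r$. The proof gives no explicit bound for $N$ in general, but under a strong force everything is explicit.

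Cut $\{1,\dots,m\}$ into consecutive intervals of lengths $n_k,\dots,n_1$, labelled $a_k,\dots,a_1$. The \emph{symmetric exchange} $S$ reassembles these intervals in the opposite order. For a probability vector $\lambda$, define the map $T_\lambda$ of $[0,1)$ and its labelling $\ell$ in the same way, with lengths $\lambda_k,\dots,\lambda_1$.

\begin{theorem}\label{thm:strong}
Suppose that $a_k<1$ and $(1-a_1)a_j<(1-a_k)a_{j+1}$ for all $j<k$. Let $z$ be fastest, with $\gcd(n_1,\dots,n_k)=1$, and let $S$ have $c$ cycles. Then $z$ is the word of $\sigma S$, where $\sigma$ is a product of $c-1$ distinct adjacent transpositions. In particular, if $c=1$, the word of $S$ is the only fastest arrangement up to rotation.

If moreover $m\to\infty$ and $n_j/m\to\lambda_j$, then a uniformly random rotation of $z$ converges in law to $(\ell(T_\lambda^iU))_{i\in\Z}$, with $U$ uniform on $[0,1)$.
\end{theorem}

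The inequalities in Theorem~\ref{thm:strong} hold for $a_j=tb_j$ whenever $t$ is small. For $k\ge3$ and almost every $\lambda$, the map $T_\lambda$ is weakly mixing \cite{AF}. The limiting fastest environment then has zero entropy, but is neither periodic nor quasi-periodic.

Two obstructions limit how far Theorem~\ref{thm:main} can be improved.

\begin{proposition}\label{prop:sharp}
\textup{(i)} The conclusion of Theorem~\ref{thm:main} fails for $(a_1,a_2,a_3)=(\frac14,1,\frac32)$.

\textup{(ii)} If the $m$ entries are rational numbers given as input, it is NP-hard to find an arrangement whose speed is at least $2^{-m}$ times the maximum.
\end{proposition}

Holmes--Holroyd--Ram\'irez \cite[Q2]{HHR} asked for both the slowest and the fastest arrangement. The first half was settled by Ivanisvili--Zhang \cite{IZ} and by Raposo \cite{Ra}: one greedy arrangement maximises every $P_r$. For the second half, examples in \cite{HHR,Ra} show that the answer depends on the values and not only on their order. For $k=2$ balanced words are fastest, by a convexity principle going back to Hajek \cite{Ha}. We know of no earlier description for general values.

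Several ingredients have precedents. Symmetric exchanges occur in the work of De Luca--Edson--Zamboni on extremal continuants \cite{DEZ,DZ}, where the comparisons are lexicographic, as in Theorem~\ref{thm:strong}. The reversal in Lemma~\ref{lem:bound} is the usual move in that subject. Ranking positions by their futures is the Burrows--Wheeler construction (see \cite{FZ}), and joining cycles along a spanning tree is due to Gilmore--Gomory \cite{GG}. A monotone relation between past and future was used by Bochi--Rams \cite{BR}, following Bousch--Mairesse \cite{BM}, to obtain zero entropy for matrix products under a non-overlapping condition. For related uses of analyticity in ergodic optimisation see \cite{GS,GSZ}, and for a link with interval exchanges see \cite{Br}. Exponential separation outside a small set of parameters is modelled on Hochman \cite{Ho}. In Theorem~\ref{thm:main} no non-overlapping condition is assumed: we prove one along the optimal arrangements.

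\section{Markov covers}\label{sec:covers}

For a finite or infinite word $u$ of positive numbers, put
\[
F(u)=\sum_{r\ge1}u_1\cdots u_r,
\]
the sum being over the nonempty prefixes. For finite $u$, let $\Pi(u)$ be the product of its letters, and let $\bar F(u)$ be the value of $F$ on the reversed word. The \emph{past} and \emph{future sums} of a two-sided sequence $z$ are
\[
W_i=F(z_i,z_{i-1},\dots),\qquad Z_i=F(z_{i+1},z_{i+2},\dots).
\]
With $f_a(w)=a(1+w)$, an arrangement satisfies
\begin{equation}\label{eq:rec}
W_i=f_{z_i}(W_{i-1}),\qquad Z_{i-1}=f_{z_i}(Z_i),\qquad C(z)=\sum_{i=1}^mW_i=\sum_{i=1}^mZ_i .
\end{equation}

For nonempty compact sets of reals, $I<I'$ means $\max I<\min I'$. A \emph{Markov cover} of $z$ is a finite family of compact sets, called \emph{cells} and totally ordered by $<$, with the following properties. Each $W_i$ lies in a cell $I(i)$, and the sets $J(i)=f_{z_i}(I(i-1))$ satisfy
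\begin{itemize}
\item[(C1)] $J(i)\subset I(i)$;
\item[(C2)] if $(z_i,I(i-1))\ne(z_j,I(j-1))$, then $J(i)<J(j)$ or $J(j)<J(i)$.
\end{itemize}

Suppose that $z$ has a Markov cover and that $Z_1,\dots,Z_m$ are distinct. We rank the positions $i\in\Z/m\Z$ from $1$ to $m$ in two ways. The rank $x(i)$ sorts them by increasing $I(i)$, and the rank $y(i)$ sorts them by increasing $J(i)$. In both cases ties are broken by \emph{decreasing} $Z_i$. Define permutations $S,\sigma$ and a labelling $\ell$ by
\[
S\,x(i)=y(i+1),\qquad \sigma\,y(i)=x(i),\qquad \ell(x(i))=z_{i+1}.
\]
Thus $z$ is the word of the cycle $\sigma S$.

By (C1), the positions with a given $I(i)$ occupy the same interval of ranks in both rankings. We call it a \emph{cell interval}. The $y$-ranks of the positions with a given $J(i)$ form a subinterval, which we call a \emph{block}. The definitions and \eqref{eq:rec} give two facts.
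\begin{itemize}
\item[(P1)] $\sigma$ preserves each cell interval and is increasing on each block.
\item[(P2)] $S$ maps the points of a cell interval with a given label increasingly onto a block.
\end{itemize}

The results of Section~1 rest on the following two statements.

\begin{theorem}[Patching]\label{thm:A}
Let $z$ be fastest, with distinct $Z_1,\dots,Z_m$ and a Markov cover having $b$ blocks. Let $S$ have $c$ cycles. Then $\sigma$ is a product of $c-1$ distinct adjacent transpositions. It is an exchange of $5b$ intervals, and it moves all but at most $2b$ points by at most one.
\end{theorem}

\begin{theorem}[Bounded covers]\label{thm:B}
Given $b_1<\dots<b_k$, there is a set $E$ of Hausdorff dimension zero such that, for $t\notin E$, $a_j=tb_j$ and $\beta>0$, there are positive constants $m_0,N_0,M,\delta$ with the following property. Every fastest arrangement with $m\ge m_0$ and $\gamma\le e^{-\beta m}$ has a Markov cover with at most $N_0$ cells, and satisfies
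\[
Z_i\le M,\qquad |Z_i-Z_j|>\delta\quad\text{whenever }z_{i+1}\ne z_{j+1}.
\]
The same holds for Lebesgue almost every $(a_1,\dots,a_k)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every arrangement is an $m$-exchange word, which disposes of $m<m_0$. Suppose next that $m\ge m_0$ and that $z$ is not a power of a shorter word. If $Z_i=Z_j$, then $z_{i+1}=z_{j+1}$ and hence $Z_{i+1}=Z_{j+1}$. By induction $z$ has period $j-i$. So $Z_1,\dots,Z_m$ are distinct.

Along a cell interval $Z$ decreases, and it drops by more than $\delta$ whenever the label changes. The cell interval therefore splits into at most $M/\delta+1$ intervals of constant label. By (P2), $S$ is a translation on each. There are at most $kN_0$ blocks, so Theorem~\ref{thm:A} shows that $\sigma S$ is an exchange of $N_0(M/\delta+1)+5kN_0$ intervals, with $\ell$ constant on each.

Finally let $z=u^d$, with $u$ not a proper power. Then $u$ is fastest, since $v(u')=v(u'^d)$ for every rearrangement $u'$ of $u$. It satisfies the same drift condition, so it is the word of an exchange of boundedly many intervals. Replace each point of that exchange by $d$ consecutive points, and compose with a cyclic rotation of the first group of $d$ points. This adds at most three intervals and gives a single cycle with word $u^d$.
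\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
All past and future sums lie in $I=[a_1/(1-a_1),\,a_k/(1-a_k)]$. The hypothesis says that the subintervals $f_{a_j}(I)$ of $I$ satisfy $f_{a_1}(I)<\dots<f_{a_k}(I)$. So $\{I\}$ is a Markov cover, and $Z_i$ determines $z_{i+1}$. Since the gcd is $1$, the word $z$ is not a proper power, and the $Z_i$ are distinct as before. The $x$-ranking lists the labels in decreasing order, and the blocks list the letters in increasing order. By (P2), the permutation $S$ of the cover is the symmetric exchange. Theorem~\ref{thm:A} gives the first assertion.

Fix $r$. Discard the starting points whose $S$-orbit comes within $r$ of an endpoint of the $k$ intervals in its first $r$ steps. Discard also those whose $\sigma S$-orbit uses, in these steps, one of the at most $2k$ exceptional points of $\sigma$. This removes $O(kr^2)$ points. From any other point the two orbits separate by at most one per step, so their first $r$ labels agree. The law of the first $r$ labels under $S$ is that under $T_{(n_j/m)}$, and this depends continuously on the lengths. The convergence follows.
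\end{proof}

Section~\ref{sec:patch} proves Theorem~\ref{thm:A}, and Sections~\ref{sec:mono}--\ref{sec:entropy} prove Theorem~\ref{thm:B}.

\section{Patching}\label{sec:patch}

We use two standard facts about the Bruhat order on permutations \cite[Chapter~2]{BB}. First, if $\sigma$ is written as a shortest product of adjacent transpositions, then every subproduct $\rho$ satisfies $\rho\le\sigma$. Second, if $\rho\le\sigma$, then for every $j$ the sets
\[
A_j=\{y:\sigma y\le j\},\qquad B_j=\{y:\rho y\le j\}
\]
satisfy $|B_j\cap[1,y]|\ge|A_j\cap[1,y]|$ for all $y$.

\begin{lemma}[Bruhat comparison]\label{lem:bruhat}
Let $z$ have a Markov cover and distinct $Z_1,\dots,Z_m$. Let $\rho\le\sigma$ preserve the cell intervals, with $\rho\ne\sigma$. Suppose that $\rho S$ is a single cycle, with word $z'$. Then $C(z')<C(z)$.
\end{lemma}

\begin{proof}
Put $Z(x(i))=Z_i$. Let $W'(x)$ be the past sum of $z'$ at the point $x$, just before the letter $\ell(x)$ is read, and put $U(y)=W'(\rho y)$. Then
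\[
Z(x)=\ell(x)\bigl(1+Z(\sigma Sx)\bigr),\qquad U(Sx)=\ell(x)\bigl(1+W'(x)\bigr).
\]
By (C1), and since $\rho$ preserves cell intervals, $f_{\ell(x)}$ maps the cell of $x$ into the cell of $\rho Sx$. One circuit of the cycle thus gives an affine map of slope $\gamma<1$ which sends the cell of $x$ into itself. Its fixed point is $W'(x)$, so $W'(x)$ lies in that cell. Consequently $U(y(i))\in J(i)$, and (C2) gives
\begin{equation}\label{eq:blocks}
U(y)<U(y')\quad\text{whenever $y'$ lies in a later block than $y$.}
\end{equation}

We evaluate $\sum_x(1+W'(x))Z(x)$ in two ways:
\[
C(z)+\sum_yU(y)Z(\rho y)=\sum_yU(y)\bigl(1+Z(\sigma y)\bigr)=C(z')+\sum_yU(y)Z(\sigma y).
\]
Summing by parts,
\begin{equation}\label{eq:abel}
C(z)-C(z')=\sum_{j=1}^{m-1}\bigl(Z(j)-Z(j+1)\bigr)\Bigl(\sum_{y\in A_j}U(y)-\sum_{y\in B_j}U(y)\Bigr).
\end{equation}
Since $\rho\ne\sigma$, some $j$ has $A_j\ne B_j$. We show that every such $j$ contributes a positive term.

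Such a $j$ is not the right end of a cell interval, so $Z(j)>Z(j+1)$. By the second fact above, the increasing bijection $\varphi:B_j\setminus A_j\to A_j\setminus B_j$ satisfies $\varphi(y)>y$. By (P1), $A_j$ meets each block in an initial segment. As $y\notin A_j$ and $\varphi(y)\in A_j$, the point $\varphi(y)$ lies in a later block than $y$. By \eqref{eq:blocks}, the second factor in \eqref{eq:abel} is positive too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $\sigma$ as a shortest product of adjacent transpositions. Each factor preserves the cell intervals, because $\sigma$ does. Form a graph on the cycles of $S$ in which each factor $(j\ j{+}1)$ joins the cycles containing $j$ and $j+1$. The union of the cycles in a component is invariant under $\sigma S$, so the graph is connected.

Choose $c-1$ factors forming a spanning tree, and let $\rho$ be their product in the original order. Multiplication by a transposition of points in different cycles merges those cycles. Hence $\rho S$ is a single cycle, and its word is a rearrangement of $z$. Since $z$ is fastest and $\rho\le\sigma$, Lemma~\ref{lem:bruhat} forces $\rho=\sigma$.

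The transposition $(j\ j{+}1)$ now occurs at most once, and all other factors preserve $[1,j]$. So at most one $y\le j$ has $\sigma y>j$, and at most one $y>j$ has $\sigma y\le j$. Suppose that $y$ and $y+1$ lie in one block. If $\sigma y\ge y+2$, then by (P1) both $y$ and $y+1$ are sent beyond $j=y+1$, which is impossible. Thus only the last point of a block can have $\sigma y-y\ge2$. Likewise only the first can have $\sigma y-y\le-2$. By (P1), $\sigma y-y$ is nondecreasing on each block, so the block splits into at most five intervals on which it is constant.
\end{proof}

\section{Bounds and monotonicity}\label{sec:mono}

Fix the values $a_j$ and $\beta>0$. Call an arrangement \emph{admissible} if it is fastest and $\gamma\le e^{-\beta m}$. We may assume that admissible arrangements exist. By multiplying the multiplicities, they then exist for arbitrarily large $m$. Reversal preserves $C$, and hence admissibility.

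Suppose that $z$ is the concatenation of nonempty words $u^1,\dots,u^d$, with indices read modulo $d$. Classifying windows by the pieces in which they begin and end gives
\begin{equation}\label{eq:pieces}
C(z)=\sum_{s=1}^dC_0(u^s)+\sum_{s=1}^d\sum_{h\ge1}\bar F(u^s)\,\Pi(u^{s+1})\cdots\Pi(u^{s+h-1})\,F(u^{s+h}).
\end{equation}
Here $C_0(u)$ is the sum of the products over the windows inside $u$. It is unchanged when $u$ is reversed.

\begin{lemma}\label{lem:bound}
There is $M$ such that every admissible arrangement has $W_i,Z_i\le M$ for all $i$. With $\theta=M/(1+M)$, each of its factors $u$ satisfies
\begin{equation}\label{eq:decay}
\Pi(u)\le(M/a_1)\,\theta^{|u|}.
\end{equation}
\end{lemma}

\begin{proof}
We first bound the average. Build an arrangement by choosing at step $n$ a letter $a_j$ for which $nn_j/m$ most exceeds the number of its earlier uses. After each step these deficits exceed $-1$ and sum to zero. After $m$ steps they are integers, so they vanish. In any window of length $r$, the count of $a_j$ is therefore within $k$ of $rn_j/m$. The product over the window is at most $K_0e^{-\beta r}$, where $K_0=\exp(k\sum_j|\log a_j|)$.

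An admissible $z$ thus has $2C(z)/m\le K:=2K_0/(e^\beta-1)$. By \eqref{eq:rec}, some position $j$ has $W_j+Z_j\le K$.

Let $i$ be any other position. Cut the circle into $u=(z_{i+1},\dots,z_j)$ and the remaining word $u'$. Put $e=F(u)-\bar F(u)$ and $e'=F(u')-\bar F(u')$. By \eqref{eq:pieces}, reversing $u$ increases $C$ by $ee'/(1-\gamma)$, so $ee'\ge0$. The numbers $\alpha=Z_i-W_j$ and $\alpha'=Z_j-W_i$ satisfy $\alpha=e+\Pi(u)\alpha'$ and $\alpha'=e'+\Pi(u')\alpha$. Hence
\[
(1-\gamma)\alpha=e+\Pi(u)e',\qquad(1-\gamma)\alpha'=e'+\Pi(u')e,
\]
and $\alpha\alpha'\ge0$. It follows that $\min(W_i,Z_i)\le K$ for every $i$.

If $Z_i,\dots,Z_n\le K$, then $z_{l+1}=Z_l/(1+Z_{l+1})$ and $Z_n\ge a_1$ give
\begin{equation}\label{eq:tele}
z_{i+1}\cdots z_n\le\frac{Z_i}{Z_n}\Bigl(\frac K{1+K}\Bigr)^{n-i}\le\frac K{a_1}\Bigl(\frac K{1+K}\Bigr)^{n-i}.
\end{equation}
Suppose that $W_n>K$, and let $p<n$ be the last index with $W_p\le K$. Then \eqref{eq:tele} applies for $p<i\le n$, and
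\[
W_n=z_{p+2}\cdots z_nW_{p+1}+\sum_{i=p+1}^{n-1}z_{i+1}\cdots z_n\le\frac K{a_1}\bigl(a_k(1+K)+K\bigr)=:M.
\]
Since $M\ge K$, this bounds every $W_n$, and reversal bounds every $Z_n$. Finally \eqref{eq:decay} is \eqref{eq:tele} with $M$ in place of $K$.
\end{proof}

Let $\cL$ be the set of finite words which occur in admissible arrangements of arbitrarily large length. It is closed under reversal and under taking factors, and each of its words extends in both directions. So $\cL$ is the language of a compact shift-invariant set $X\subset\{a_1,\dots,a_k\}^\Z$. By \eqref{eq:decay}, the functions $W=W_0$ and $Z=Z_0$ are continuous on $X$. They are bounded by $M$.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $\nu$ be an ergodic shift-invariant probability measure on $X$. Then
\[
\bigl(W(\omega)-W(\omega')\bigr)\bigl(Z(\omega)-Z(\omega')\bigr)\le0\qquad\text{for all }\omega,\omega'\in\operatorname{supp}\nu .
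\]
\end{lemma}

\begin{proof}
Abbreviate the four values as $W,W',Z,Z'$, and let $L$ be large. A $\nu$-typical sequence has positions $i_1<i_2<i_3$, at least $L$ apart, around which it agrees for $L$ letters on each side with $\omega$, $\omega'$ and $\omega$ respectively. The factor containing these three neighbourhoods occurs in an admissible arrangement longer than itself.

Rotate that arrangement and write it as $u^1u^2u^3$, cutting at $i_1,i_2,i_3$. Each piece has length at least $L$. Up to errors $O(\theta^L)$,
\[
\bar F(u^2)=\bar F(u^3)=W,\quad\bar F(u^1)=W',\quad F(u^1)=F(u^3)=Z,\quad F(u^2)=Z'.
\]
In either order of the pieces, the terms of \eqref{eq:pieces} with $h\ge2$ total $O(\theta^L)$. Therefore
\begin{align*}
0&\ge C(u^1u^2u^3)-C(u^2u^1u^3)\\
&=(W'Z'+2WZ)-(WZ+W'Z+WZ')+O(\theta^L)\\
&=(W-W')(Z-Z')+O(\theta^L).
\end{align*}
Let $L\to\infty$.
\end{proof}

\section{Good parameters}\label{sec:good}

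In this section words are written in the letters $b_1,\dots,b_k$, and $t\xi$ is the word $\xi$ with every letter multiplied by $t$. Fix rationals $s,Q>0$ and $\kappa\in(0,1)$. A nonempty word $\xi$, finite or infinite, is \emph{tame} if $s^r\xi_1\cdots\xi_r\le Q$ for each of its prefixes. A \emph{tame pair} is a pair of tame words with different first letters.

\begin{lemma}\label{lem:sublevel}
There is an integer $D$ such that, for every tame pair $\xi,\xi'$ and every $\varepsilon\in(0,1)$, the set
\[
\{t\in(0,\kappa s]:|F(t\xi)-F(t\xi')|\le\varepsilon\}
\]
is covered by $D$ intervals of length $D\varepsilon^{1/D}$.
\end{lemma}

\begin{proof}
Put $t=sw$, and write the difference as $wf(w)$. The power series $f$ has coefficients bounded by $Q$, and $|f(0)|\ge s\min_j(b_{j+1}-b_j)$. Choose $\kappa<\kappa'<\kappa''<1$. All constants below are independent of the pair.

By Jensen's formula, $f$ has at most $D_0$ zeros $w_1,\dots,w_d$ in $|w|\le\kappa'$. The function $g=f/\prod_i(w-w_i)$ has no zeros there, and $|g(0)|\ge|f(0)|$. The maximum principle on $|w|\le\kappa''$ gives $|g|\le C_1$. Harnack's inequality for $\log(C_1/|g|)$ then gives $|g|\ge c_1>0$ on $|w|\le\kappa$. On this disc,
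\[
|wf(w)|\ge c_1\operatorname{dist}\bigl(w,\{0,w_1,\dots,w_d\}\bigr)^{D_0+1},
\]
and the claim follows.
\end{proof}

Call $t$ \emph{good} if the following two conditions hold for every rational triple $(s,Q,\kappa)$ with $t\le\kappa s$.
\begin{itemize}
\item[(G1)] There is $R$ such that, for all large $n$, every tame pair of words of length at most $n$ satisfies $|F(t\xi)-F(t\xi')|\ge e^{-Rn}$.
\item[(G2)] There is $\varepsilon>0$ with the following property. Let $\cD$ be a set of at most $e^{\varepsilon L}$ words of some length $L$. Then $F(t\xi)\ne F(t\xi')$ for every tame pair of infinite concatenations of words from $\cD$.
\end{itemize}

\begin{lemma}\label{lem:good}
The set $E$ of parameters which are not good has Hausdorff dimension zero. Almost every $(a_1,\dots,a_k)$ has the form $tb$ with $t$ good for $b$.
\end{lemma}

\begin{proof}
There are countably many triples, so fix one. For given $R$, the parameters violating the inequality in (G1) at stage $n$ are covered by $Dk^{2n+2}$ intervals of length $De^{-Rn/D}$. Those violating it for infinitely many $n$ form a set of dimension at most $2D\log k/R$. Let $R\to\infty$.

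For (G2), fix $\varepsilon$, $L$ and $\cD$, and let $n$ be a large multiple of $L$. If $F(t\xi)=F(t\xi')$, then the values of $F$ on the prefixes of length $n$ differ by at most $Q\kappa^n/(1-\kappa)$. There are at most $e^{2\varepsilon n}$ pairs of prefixes. By Lemma~\ref{lem:sublevel}, such $t$ form a set of dimension at most $2\varepsilon D/\log(1/\kappa)$. Take the countable union over $L$ and $\cD$, and let $\varepsilon\to0$.

The set of pairs $(b,t)$ with $t$ not good is Borel. For (G1) this is immediate. For (G2), once the triple and $\cD$ are fixed, the existence of a tame pair with equal values is a closed condition, by compactness. Fubini's theorem, with $b_1=1$, gives the last assertion.
\end{proof}

\section{Entropy and separation}\label{sec:entropy}

Now let $a_j=tb_j$ with $t$ good, and take $M,\theta,\cL,X$ from Section~\ref{sec:mono}. Choose rationals $s\in(t,t/\theta)$, $Q\ge M/a_1$ and $\kappa\in[t/s,1)$. By \eqref{eq:decay}, every word of $\cL$, divided by $t$, is tame.

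Two distinct words of the same length consist of a common prefix followed by words with different first letters. The common prefix has product at least $\min(1,a_1)^n$, where $n$ is the length. So (G1) gives $R'>0$ such that, for all large $n$,
\begin{equation}\label{eq:sep}
|F(u)-F(u')|\ge\delta_n:=e^{-R'n}\qquad\text{for distinct }u,u'\in\cL\text{ of length }n.
\end{equation}
The same holds for $\bar F$, since $\cL$ is closed under reversal.

\begin{lemma}\label{lem:entropy}
The shift on $X$ has zero topological entropy.
\end{lemma}

\begin{proof}
By the variational principle \cite[Chapter~8]{Wa}, it suffices to show that each ergodic measure $\nu$ on $X$ has entropy $h=0$. Let $\omega$ have law $\nu$. Put $u_n=(\omega_1,\dots,\omega_n)$, and let $\cP$ be the $\sigma$-field of $(\omega_i)_{i\le0}$. We use the standard identities
\[
H(u_n\mid\cP)=H\bigl(u_n\mid(\omega_i)_{i>n}\bigr)=nh,\qquad H(u_n)=nh+o(n).
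\]
The product $\Pi(u_n)$ takes at most $(n+1)^k$ values, and
\begin{equation}\label{eq:split}
W_n=\bar F(u_n)+\Pi(u_n)W_0,\qquad Z_0=F(u_n)+\Pi(u_n)Z_n .
\end{equation}

Suppose first that the law of $W$ has an atom. If $W_0$ is an atom, then almost surely so is $W_1=f_{\omega_1}(W_0)$. By ergodicity the law is purely atomic. Given $\varepsilon>0$, choose a finite set $V$ with $\nu(W\in V)\ge1-\varepsilon$. By \eqref{eq:sep} and \eqref{eq:split}, the word $u_n$ is determined by $\cP$, $\Pi(u_n)$ and $W_n$. Revealing $\Pi(u_n)$, and also $W_n$ when it lies in $V$, we obtain
\[
nh\le k\log(n+1)+\log(|V|+1)+\varepsilon n\log k .
\]
Hence $h=0$.

Suppose now that $W$ has no atom. For each $w$, consider the convex hull of the values of $Z$ on $\operatorname{supp}\nu\cap\{W=w\}$. By Lemma~\ref{lem:mono}, these intervals are monotonically ordered and have disjoint interiors. So only countably many are nondegenerate. Thus $Z_0$ is almost surely a monotone function of $W_0$, and in particular it is $\cP$-measurable.

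Put $q_n=\lfloor Z_0/\delta_n\rfloor$. By \eqref{eq:sep} and \eqref{eq:split}, the word $u_n$ is determined by $(\omega_i)_{i>n}$, $\Pi(u_n)$ and $q_n$. Therefore
\begin{equation}\label{eq:lower}
nh\le H(q_n)+k\log(n+1).
\end{equation}
On the other hand, \eqref{eq:decay} provides a fixed integer $p$ such that $q_n'=\lfloor F(u_{pn})/\delta_n\rfloor$ is within one of $q_n$ for large $n$. As $q_n$ is $\cP$-measurable, $H(q_n'\mid\cP)\le\log3$. Since $q_n'$ is a function of $u_{pn}$, its mutual information with $\cP$ is at most that of $u_{pn}$. Consequently
\[
H(q_n)\le H(q_n')+\log3\le H(u_{pn})-H(u_{pn}\mid\cP)+2\log3=o(n).
\]
Together with \eqref{eq:lower}, this gives $h=0$.
\end{proof}

\begin{lemma}[Separation]\label{lem:gap}
There is $\delta>0$ such that $|Z(\omega)-Z(\omega')|\ge3\delta$ whenever $\omega,\omega'\in X$ and $\omega_1\ne\omega_1'$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be as in (G2). By Lemma~\ref{lem:entropy}, for some $L$ the language $\cL$ has at most $e^{\varepsilon L}$ words of length $L$. The future of every point of $X$ is a concatenation of these words. So (G2) shows that the compact sets $Z(X\cap\{\omega_1=a_j\})$ are pairwise disjoint.
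\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $E$ from Lemma~\ref{lem:good}. Choose $L$ so large that $\eta=(M/a_1)\theta^L$ satisfies $\eta\le\frac12$ and $2M\eta<\delta$. Let $Y$ be the compact set of one-sided infinite words all of whose factors of length $L$ belong to $\cL$. There are finitely many words of length $L$. So there is $m_0$ such that, in every admissible arrangement with $m\ge m_0$, all futures and all reversed pasts belong to $Y$.

On $Y$, the function $F$ is continuous and at most $M/(1-\eta)\le2M$. Two words of $Y$ with the same first $L$ letters have values differing by less than $\delta$. Each word of $Y$ shares its first $L$ letters with the future of a point of $X$, and that future also lies in $Y$. Lemma~\ref{lem:gap} therefore gives
\begin{equation}\label{eq:gapY}
|F(\xi)-F(\xi')|>\delta\qquad\text{for }\xi,\xi'\in Y\text{ with }\xi_1\ne\xi_1'.
\end{equation}
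With Lemma~\ref{lem:bound}, this proves the assertions about the $Z_i$. Iterating \eqref{eq:gapY} also shows that $F$ is injective on $Y$.

It remains to construct the cover. Colour each point of $\Gamma=F(Y)$ by the first $L$ letters of its word. The colour classes are finitely many disjoint compact sets, each of diameter less than $\delta$. Call a subset of $\Gamma$ \emph{convex} if it is the intersection of $\Gamma$ with an interval. Let the cells be the maximal convex monochromatic subsets. They are compact and totally ordered. Their number $N_0$ is finite, because different colours are a positive distance apart.

Let $z$ be admissible with $m\ge m_0$. Then each $W_i$ lies in a cell $I(i)$. Put $a=z_i$ and $I=I(i-1)$. Every word $\xi\in Y$ with $F(\xi)\in I$ begins with $z_{i-1},\dots,z_{i-L}$. So $a\xi\in Y$, and $J(i)=f_a(I)$ is a monochromatic subset of $\Gamma$ containing $W_i$.

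This subset is convex. Indeed, a point of $\Gamma$ lying between two points of $J(i)$ is within $\delta$ of them, so its word begins with $a$ by \eqref{eq:gapY}. It therefore equals $f_a(w)$ for some $w\in\Gamma$. This $w$ lies between two points of $I$, so $w\in I$.

Hence $J(i)\subset I(i)$, which is (C1). Different pairs $(a,I)$ give disjoint sets $f_a(I)$, since $F$ is injective on $Y$. Disjoint compact convex subsets of $\Gamma$ are ordered, which is (C2).
\end{proof}

With Theorems~\ref{thm:A} and~\ref{thm:B} established, Theorems~\ref{thm:main} and~\ref{thm:strong} are proved.

\section{Two obstructions}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(i)]
Let $\psi$ take the values $\frac92,3,2,1,\frac13$ on the successive intervals into which $\frac23,\frac32,\frac52,5$ cut $(0,\infty)$. Put
\[
\Psi(w)=\int_0^w\psi,\qquad G_a(w)=f_a(w)+\Psi(f_a(w))-\Psi(w).
\]
By \eqref{eq:rec}, every arrangement satisfies
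\begin{equation}\label{eq:cert}
C(z)=\sum_{i=1}^mG_{z_i}(W_{i-1})\ge\sum_{j=1}^3n_j\inf_{w>0}G_{a_j}(w).
\end{equation}
Almost everywhere, $G_a'(w)=a\bigl(1+\psi(f_a(w))\bigr)-\psi(w)$. This vanishes on
\[
(0,\tfrac32)\ \text{ for }a=\tfrac32,\qquad(\tfrac23,\tfrac52)\ \text{ for }a=1,\qquad(\tfrac52,5)\ \text{ for }a=\tfrac14 .
\]
In each case it is nonpositive to the left of the interval and nonnegative to the right. So $G_a$ is minimal on the stated interval.

Concatenate, in any order, $n$ copies of $(\frac32,\frac14)$ and $n$ copies of $(1,1,\frac14)$. These words move the past sum along $1\to3\to1$ and $1\to2\to3\to1$ respectively. Every letter is thus read at a minimum of its function $G_a$, and equality holds in \eqref{eq:cert}. All $\binom{2n}n$ concatenations are therefore fastest, and they have $\gamma=(3/32)^{m/5}$. For fixed $N$, the number of $N$-exchange words grows only polynomially in $m=5n$.
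\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(ii)]
We reduce from \textsc{3-Partition}, which is NP-hard even for input in unary \cite{GJ}. An instance consists of integers $s_1,\dots,s_{3n}\in(B/4,B/2)$ with sum $nB$. The question is whether they split into $n$ groups of sum $B$. Put $m=4n$ and $R=2^{m+2}m^2$. Take as entries the numbers $R^{s_i}$ together with $n$ separators equal to $R^{-2B}$. These have polynomially many digits, and $\gamma=R^{-nB}\le\frac12$.

If a splitting exists, place its groups between the separators. Every window then has product at most $R^B$. So $C\le2m^2R^B$, and $1/v\le5mR^B$ by \eqref{eq:speed}. If no splitting exists, then in every arrangement some group between consecutive separators has product at least $R^{B+1}$. In that case
\[
1/v\ge2R^{B+1}/m>2^m\cdot5mR^B.
\]
An arrangement within a factor $2^m$ of the maximum speed distinguishes the two cases.
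\end{proof}

\end{document}
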